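\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cV{\mathcal{V}}
\newcommand\PrL{\mathrm{Pr}^{\mathrm{L}}}
\newcommand\PrV{\mathrm{Pr}^{\mathrm{L}}_{\mathcal{V}}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ms}{SS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

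\title[Kernels for sheaves with prescribed microsupport]
{Kernels for sheaves with prescribed microsupport\\
{\footnotesize -- A proof by slicing --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuo and Li classified the colimit-preserving functors between categories of
sheaves with subanalytic isotropic microsupport by sheaf kernels, and Zhang
extended the classification to all closed conic microsupport conditions. We
give a short direct proof of the general statement. It rests on the fact that a
product bound on the microsupport of a kernel can be checked on horizontal and
vertical slices. The non-characteristic deformation lemma is the only
microlocal result we quote. The K\"unneth formula and the standard duality,
from which the classification was previously deduced, follow formally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and background}

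A sheaf on a product defines a functor between the sheaf categories of the two
factors, and a Fourier--Mukai theorem says that each colimit-preserving functor
comes from a unique such kernel. For quasi-coherent sheaves, theorems of this
kind are due to To\"en \cite{Toen} and Ben-Zvi--Francis--Nadler \cite{BFN}. For
sheaves on manifolds $M$ and $N$, convolution
\[
K \circ H := \pi_{2!}(K \otimes \pi_1^* H)
\]
identifies $\Sh(M \times N)$ with $\Fun^L(\Sh(M), \Sh(N))$. This is a fact about
locally compact Hausdorff spaces and involves no microlocal geometry. The
microlocal problem is to find the kernels of functors between the subcategories
$\Sh_X(M)$ of sheaves microsupported in a closed conic set $X \subseteq T^*M$.
One reason for interest in these subcategories is that they include the sheaf
models of partially wrapped Fukaya categories of cotangent bundles \cite{GPS}.

Kuo and Li solved the problem for subanalytic isotropic $X$
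\cite[Theorem 1.1]{KL}, in two steps. First they prove a K\"unneth formula,
using Whitney triangulations, the generation theorem for microstalk
corepresentatives of \cite{GPS}, and the Thom--Sebastiani theorem. Then they
identify the dual of $\Sh_X(M)$ with $\Sh_{-X}(M)$, using a microsupport
estimate for internal Hom.

Zhang \cite{Zhang-cutoff} removed the hypothesis on $X$. His route has the same
two steps. He proves a general K\"unneth formula as part of a study of
non-linear microlocal cut-off functors. He takes the duality from
Kuo--Shende--Zhang \cite[Section 3]{KSZ}, where the kernel of the projector onto
$\Sh_X(M)$ is identified through microsupport estimates.

We show that the classification can be proved without either step. Both of its
sides are full subcategories of $\Sh(M \times N)$, and they are cut out by the
same condition on slices.

\subsection{Results and corollaries}

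Categories are $\infty$-categories, and manifolds are smooth and second
countable. Sheaves take values in a compactly generated stable symmetric
monoidal category $\cV$ whose tensor product preserves colimits in each
variable. Rigidity of $\cV$, which is assumed in \cite{KL}, is not needed. We
write $\PrV$ for the category of presentable $\cV$-modules. Tensor products of
categories, the categories $\Fun^L$ of colimit-preserving functors, and $\Hom$
are all taken over $\cV$. The image of $X \subseteq T^*M$ under the antipodal map
is denoted by $-X$.

In the three theorems below, $X \subseteq T^*M$ and $Y \subseteq T^*N$ are
arbitrary closed conic subsets. They need not contain the zero section, and $M$
and $N$ need not be compact.

\begin{theorem}[The Fourier--Mukai property]\label{thm:kernels}
The assignment $K \mapsto (H \mapsto K \circ H)$ is an equivalence
\[
\Sh_{-X \times Y}(M \times N) \xrightarrow{\ \sim\ }
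\Fun^L(\Sh_X(M), \Sh_Y(N)).
\]
\end{theorem}

The two steps of the earlier proofs become corollaries.

\begin{theorem}[The K\"unneth formula]\label{thm:kunneth}
The exterior product is an equivalence
\[
\boxtimes : \Sh_X(M) \otimes \Sh_Y(N) \xrightarrow{\ \sim\ }
\Sh_{X \times Y}(M \times N).
\]
\end{theorem}

Let $\Delta$ be the diagonal embedding of $M$, let $p$ be the map to a point, and
let $\iota_X^*$ be the left adjoint of the inclusion
$\iota_{X*} : \Sh_X(M) \hookrightarrow \Sh(M)$.

\begin{theorem}[The standard duality]\label{thm:duality}
Under the K\"unneth formula, the functors
\begin{align*}
\epsilon &= p_! \Delta^* : \Sh_{-X \times X}(M \times M) \to \cV, \\
\eta &= \iota_{X \times -X}^* \Delta_* p^* :
\cV \to \Sh_{X \times -X}(M \times M)
\end{align*}
are the counit and unit of a duality between $\Sh_X(M)$ and $\Sh_{-X}(M)$ in
$\PrV$. The equivalence of Theorem \ref{thm:kernels} is the one induced by this
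duality.
\end{theorem}

For subanalytic isotropic $X$ and $Y$ these are
\cite[Theorems 1.1 and 1.2, Definition-Theorem 1.3]{KL}, and for general $X$ and
$Y$ they are due to \cite{Zhang-cutoff, KSZ}. Our contribution is the proof. The
further results of \cite{KL} on microsheaves and on Verdier duality are not
treated here.

The geometric part of the proof is the following criterion. For
$K \in \Sh(M \times N)$, we call the restrictions
\[
K^y := K|_{M \times \{y\}} \in \Sh(M), \qquad
K_x := K|_{\{x\} \times N} \in \Sh(N)
\]
the \emph{slices} of $K$. We use the same notation for slices of subsets.

\begin{proposition}[The slice criterion]\label{prop:slices}
We have $\ms(K) \subseteq X \times Y$ if and only if $\ms(K^y) \subseteq X$ for
all $y \in N$ and $\ms(K_x) \subseteq Y$ for all $x \in M$.
\end{proposition}

The reason is that microsupport is detected by compactly supported cohomology on
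certain half-open sets, called lenses. A slice of a lens is a lens, and
compactly supported cohomology vanishes once it vanishes on every slice. This
observation does the work of the K\"unneth formula in the earlier proofs. We use
no stratification, contact isotopy or cut-off kernel, and we quote no
microsupport estimate for any sheaf operation. We set up lenses in
Section \ref{sec:sheaves}, prove the criterion in Section \ref{sec:product}, and
deduce the three theorems in Section \ref{sec:kernels}.

\begin{remark}
Several ingredients come from earlier work. Lenses, and the two tests in
Lemma \ref{lem:tests}, are due to Guillermou--Viterbo
\cite[Definition 3.1, Lemmas 3.2 and 3.3]{GV}; see also \cite[Theorem B.8]{KZ}.
We use a variant of their definition, which is visibly stable under slicing and
needs no exception at the zero section, and we prove both tests for it. Zhang
bounds the microsupport of a convolution by multiplying a lens with an open set
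\cite[Proposition 3.8]{Zhang-cutoff}. Our proof of the ``only if'' half of
Proposition \ref{prop:slices} adapts his argument, and the conclusion of that
half is also a case of \cite[Corollary 6.4.4]{KS}. The universal property of
localization at lenses is used to change coefficients in
\cite[Section 2]{Zhang-K}, for a statement credited there to Efimov.
Dualizability is obtained from a retraction in \cite{KSZ}. What we add is the
direct proof of the ``if'' half of Proposition \ref{prop:slices} and its use to
classify functors.
\end{remark}

\section{Microlocal sheaf theory}\label{sec:sheaves}

We fix notation, and then derive two tests for the microsupport from its
definition.

\subsection{Sheaves and their microsupport}

We use the six operations on locally compact Hausdorff spaces, with proper base
change and the projection formula \cite{Volpe}. For a locally closed subset
$Z \subseteq M$, let $1_Z$ be the constant sheaf on $Z$ extended by zero, and put
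$\Gamma_c(Z, F) = p_!(F \otimes 1_Z)$. For compact $Z$ this is
$\Gamma(Z, F) := \Gamma(Z, F|_Z)$. We need the following standard facts.

\begin{enumerate}
\item[(S1)] A sheaf on a manifold is zero if its stalks are zero. This holds
because manifolds are hypercomplete \cite[7.2.1.12, 7.2.3.6]{HTT} and $\cV$ is
compactly generated.
\item[(S2)] With $C$ denoting compact sets and $U$ open sets, we have
\cite[Sections 7.1.5 and 7.3.4]{HTT}
\[
\Gamma(C, F) = \colim_{U \supseteq C} \Gamma(U, F), \qquad
\Gamma(U, F) = \lim_{C \subseteq U} \Gamma(C, F).
\]
\item[(S3)] If $Z'$ is open in $Z$, then
$\Gamma_c(Z', F) \to \Gamma_c(Z, F) \to \Gamma_c(Z \setminus Z', F)$ is a fiber
sequence. If $Z$ is an increasing union of relatively open subsets $Z_n$, then
$\Gamma_c(Z, F) = \colim_n \Gamma_c(Z_n, F)$.
\end{enumerate}

The microsupport $\ms(F) \subseteq T^*M$ is the closed conic set defined as
follows \cite[Definition 5.1.2]{KS}, \cite[Section 4.2]{RS}. An open set
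$\Omega \subseteq T^*M$ is disjoint from $\ms(F)$ if and only if
\begin{equation}\label{eq:ss}
(\Gamma_{\{f \geq 0\}} F)_x = 0
\end{equation}
for every point $x$ and every $C^1$ function $f$ with $f(x) = 0$ and
$df_x \in \Omega$. Only the germ of $f$ matters, so we may take $f$ to be defined
on all of $M$.

\begin{lemma}[{Non-characteristic deformation
\cite[Proposition 2.7.2]{KS}, \cite[Theorem 4.1]{RS}}]\label{lem:deformation}
Let $F \in \Sh(M)$, let $(U_t)_{t \in \RR}$ be open subsets of $M$, and put
$Z_s = \bigcap_{u > s} \overline{U_u \setminus U_s}$. Suppose that
\begin{enumerate}
\item[(a)] $U_t = \bigcup_{s < t} U_s$ for all $t$;
\item[(b)] $\overline{U_t \setminus U_s}$ is compact for all $s \leq t$;
\item[(c)] $(\Gamma_{M \setminus U_t} F)_x = 0$ for all $s \leq t$ and all
$x \in Z_s \setminus U_t$.
\end{enumerate}
Then $\Gamma(\bigcup_s U_s, F) \to \Gamma(U_t, F)$ is an isomorphism for all $t$.
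\end{lemma}

\subsection{Microsupport through lenses}

\begin{definition}
Let $\Omega \subseteq T^*M$ be an open conic set, possibly meeting the zero
section. An \emph{$\Omega$-pair} is a pair $(f, \rho)$ of $C^1$ functions on $M$
such that $\rho$ is nonnegative with compact support and
\[
df_x - t\, d\rho_x \in \Omega
\qquad \text{for all } x \in \supp \rho \text{ and } t \in [0, 1].
\]
An \emph{$\Omega$-lens} is a set of the form
$L(f, \rho) = \{0 \leq f < \rho\}$ for an $\Omega$-pair $(f, \rho)$.
\end{definition}

A lens is locally closed, and it may be empty. For example, on $\RR$ every
bounded interval $[a, b)$ is a lens for the set of positive covectors.

\begin{lemma}\label{lem:tests}
For $F \in \Sh(M)$ and an open conic set $\Omega \subseteq T^*M$, the following
are equivalent:
\begin{enumerate}
\item $\ms(F) \cap \Omega = \varnothing$;
\item $\Hom(1_L, F) = 0$ for every $\Omega$-lens $L$;
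\item $\Gamma_c(L, F) = 0$ for every $(-\Omega)$-lens $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1) \Rightarrow (2)$. Let $(f, \rho)$ be an $\Omega$-pair. Put $f_t = f - t\rho$
for $t \in [0, 1]$, with $f_t = f_0$ for $t < 0$ and $f_t = f_1$ for $t > 1$. We
apply Lemma \ref{lem:deformation} to $U_t = \{f_t < 0\}$. Condition (a) holds
because $f_t$ is continuous and nonincreasing in $t$, and (b) holds because
$U_t \setminus U_s \subseteq \supp \rho$. If $s \leq t$ and
$x \in Z_s \setminus U_t$, then $x \in \supp \rho$ and
$0 \leq f_t(x) \leq f_s(x) \leq 0$. So $f_t(x) = 0$ and $(df_t)_x \in \Omega$, and
(c) is an instance of \eqref{eq:ss}. Hence $\Gamma(U_1, F) \to \Gamma(U_0, F)$ is
an isomorphism. Its fiber is $\Hom(1_L, F)$ for
$L = U_1 \setminus U_0 = L(f, \rho)$.

$(2) \Rightarrow (1)$. Let $f(x) = 0$ and $df_x \in \Omega$. The stalk in
\eqref{eq:ss} is the colimit of $\Hom(1_L, F)$ over the relatively open
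neighborhoods $L$ of $x$ in $\{f \geq 0\}$. It therefore suffices to find
arbitrarily small such neighborhoods which are $\Omega$-lenses. Let $W$ be any
open neighborhood of $x$ on which $df$ lies in $\Omega$. Take a smooth
$\rho \geq 0$ with compact support in $W$ and $\rho(x) > 0$. For small
$\delta > 0$, the pair $(f, \delta\rho)$ is an $\Omega$-pair, and its lens is such
a neighborhood contained in $W$.

$(2) \Leftrightarrow (3)$. The map $(f, \rho) \mapsto (\rho - f, \rho)$ is a
bijection from $\Omega$-pairs to $(-\Omega)$-pairs, and
$L(\rho - f, \rho) = \{0 < f \leq \rho\}$. Moreover, if $(f, \rho)$ is an
$\Omega$-pair, so is $(f - s, \rho)$ for every $s \in \RR$. It is thus enough to
fix an $\Omega$-pair, to put $g = f - \rho$ and
\[
A_s = \Hom(1_{\{g < s \leq f\}}, F), \qquad
B_s = \Gamma_c(\{g \leq s < f\}, F),
\]
and to show that all the $A_s$ vanish if and only if all the $B_s$ do.

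The sets in these formulas lie in $\supp \rho$. After changing $f$ outside a
compact neighborhood of $\supp \rho$, we may assume that $f$, and hence $g$, is
proper and bounded below. Then
\begin{align*}
A_s &= \fib\big(\Gamma(\{g < s\}, F) \to \Gamma(\{f < s\}, F)\big), \\
B_s &= \fib\big(\Gamma(\{g \leq s\}, F) \to \Gamma(\{f \leq s\}, F)\big).
\end{align*}
Let $h$ be $f$ or $g$. Every neighborhood of the compact set $\{h \leq s\}$
contains $\{h < t\}$ for some $t > s$. Every compact subset of $\{h < s\}$ lies
in $\{h \leq t\}$ for some $t < s$. So (S2) gives
\[
B_s = \colim_{t > s} A_t, \qquad A_s = \lim_{t < s} B_t,
\]
and the claim follows.
\end{proof}

Test (2) presents $\Sh_X(M)$ as a quotient of $\Sh(M)$, and test (3) presents it
as a submodule.

\begin{corollary}\label{cor:localization}
Let $X \subseteq T^*M$ be closed and conic. The inclusion $\iota_{X*}$ is a
morphism in $\PrV$ and has a left adjoint $\iota_X^*$ there. For every
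$\cD \in \PrV$, precomposition with $\iota_X^*$ is a fully faithful functor
\[
\Fun^L(\Sh_X(M), \cD) \hookrightarrow \Fun^L(\Sh(M), \cD).
\]
Its image consists of the functors which send $1_L$ to zero for every
$(T^*M \setminus X)$-lens $L$.
\end{corollary}

\begin{proof}
Let $\cL \subseteq \Sh(M)$ be generated under colimits by the objects
$v \otimes 1_L$, with $v \in \cV$ compact and $L$ such a lens. It is a presentable
stable $\cV$-submodule, and its right orthogonal is $\Sh_X(M)$ by
Lemma \ref{lem:tests}(2). Hence $\iota_X^*$ exists and makes $\Sh_X(M)$ the
cofiber of $\cL \to \Sh(M)$ in $\PrL$ \cite[5.5.4.15, 5.5.4.20]{HTT}. Colimits in
$\PrV$ are computed in $\PrL$ \cite[4.2.3.5]{HA}, so this is a cofiber sequence of
$\cV$-modules. Applying $\Fun^L(-, \cD)$ gives a fiber sequence, which is the
assertion about functors. Finally, $\Sh_X(M)$ is closed in $\Sh(M)$ under colimits
and under the action of $\cV$, by Lemma \ref{lem:tests}(3). So the right adjoint
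$\iota_{X*}$ preserves colimits and is $\cV$-linear.
\end{proof}

\section{Microsupport on a product}\label{sec:product}

In this section we prove the slice criterion. We begin with a form of Fubini's
theorem.

\begin{lemma}\label{lem:fubini}
Let $K \in \Sh(M \times N)$ and let $Z \subseteq M \times N$ be locally closed. If
$\Gamma_c(Z^y, K^y) = 0$ for all $y \in N$, or if $\Gamma_c(Z_x, K_x) = 0$ for all
$x \in M$, then $\Gamma_c(Z, K) = 0$.
\end{lemma}

\begin{proof}
By symmetry we treat the first case. Put $G = \pi_{2!}(K \otimes 1_Z)$. By base
change, its stalk at $y$ is $\Gamma_c(Z^y, K^y)$. So $G = 0$ by (S1), and
$\Gamma_c(Z, K) = \Gamma_c(N, G) = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slices}]
We have $X \times Y = (X \times T^*N) \cap (T^*M \times Y)$. By symmetry, it
suffices to show that $\ms(K) \subseteq X \times T^*N$ if and only if
$\ms(K^y) \subseteq X$ for all $y$. Put $\Omega = -(T^*M \setminus X)$. By
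Lemma \ref{lem:tests}(3), these two conditions read as follows:
\begin{enumerate}
\item[(i)] $\Gamma_c(Z, K) = 0$ for every $(\Omega \times T^*N)$-lens $Z$;
\item[(ii)] $\Gamma_c(L, K^y) = 0$ for every $\Omega$-lens $L$ and every $y \in N$.
\end{enumerate}

Assume (ii). An $(\Omega \times T^*N)$-pair restricts to an $\Omega$-pair on each
$M \times \{y\}$. So every slice $Z^y$ of an $(\Omega \times T^*N)$-lens is an
$\Omega$-lens, and (i) follows from Lemma \ref{lem:fubini}.

Assume (i). Let $L = L(f, \rho)$ be an $\Omega$-lens and let $W \subseteq N$ be
open. Choose smooth functions $\chi_n : N \to [0, 1]$ with compact support in $W$
which increase pointwise to $1$ on $W$, and put
\[
Z_n = \{(x, y) \mid 0 \leq f(x) < \chi_n(y) \rho(x)\}.
\]
The $T^*M$-component of $d(f - t\chi_n\rho)$ at $(x, y)$ is
$df_x - t\chi_n(y)\, d\rho_x$, which lies in $\Omega$ for $x \in \supp \rho$ and
$t \in [0, 1]$. So $Z_n$ is an $(\Omega \times T^*N)$-lens. The $Z_n$ form an
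increasing open cover of $L \times W$, so $\Gamma_c(L \times W, K) = 0$ by (S3).
Thus the first two terms of the fiber sequence
\[
\Gamma_c(L \times (N \setminus \{y\}), K) \to \Gamma_c(L \times N, K)
\to \Gamma_c(L, K^y)
\]
vanish, and (ii) follows.
\end{proof}

\section{The Fourier--Mukai property and duality}\label{sec:kernels}

We now read off the source and target of a convolution functor from the slices of
its kernel. This proves Theorem \ref{thm:kernels}, and the other two theorems
follow formally.

\subsection{Convolution with sheaf kernels}

We first recall the standard statement in which no microsupport condition is
imposed.

\begin{proposition}[{\cite[Proposition 2.30]{Volpe},
\cite[Propositions 3.1 and 3.2]{KSZ}}]\label{prop:unconstrained}
The exterior product $\Sh(M) \otimes \Sh(N) \to \Sh(M \times N)$ is an
equivalence, and $\Sh(M)$ is self-dual in $\PrV$ under the pairing
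$(F, H) \mapsto p_!(F \otimes H)$. The resulting equivalence
\[
\Sh(M \times N) \simeq \Sh(M) \otimes \Sh(N) \simeq \Fun^L(\Sh(M), \Sh(N))
\]
sends $K$ to $K \circ (-)$.
\end{proposition}

The first assertion is Lurie's product formula for sheaves on locally compact
spaces \cite[Section 7.3.3]{HTT}. The others follow from it by base change, the
triangle identities being the formula $1_\Delta \circ H = H$.

\begin{proof}[Proof of Theorem \ref{thm:kernels}]
By Corollary \ref{cor:localization} and Proposition \ref{prop:unconstrained},
sending $\phi$ to the kernel of $\iota_{Y*}\, \phi\, \iota_X^*$ identifies
$\Fun^L(\Sh_X(M), \Sh_Y(N))$ with the full subcategory of those
$K \in \Sh(M \times N)$ for which
\begin{enumerate}
\item[(a)] $K \circ 1_L = 0$ for every $(T^*M \setminus X)$-lens $L$, and
\item[(b)] $K \circ H \in \Sh_Y(N)$ for every $H \in \Sh(M)$.
\end{enumerate}
Since $\iota_X^* \iota_{X*} = \id$, the inverse sends $K$ to the restriction of
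$K \circ (-)$ to $\Sh_X(M)$. It remains to show that (a) and (b) together say
$\ms(K) \subseteq -X \times Y$.

The stalk of $K \circ 1_L$ at $y$ is $\Gamma_c(L, K^y)$. By (S1) and
Lemma \ref{lem:tests}(3), condition (a) holds if and only if
$\ms(K^y) \subseteq -X$ for all $y$.

Condition (b) holds if and only if $\ms(K_x) \subseteq Y$ for all $x$. One
direction is clear, because $K_x = K \circ 1_{\{x\}}$. For the other, let $L$ be a
$-(T^*N \setminus Y)$-lens. By Lemma \ref{lem:tests}(3), we have
$\Gamma_c(L, K_x \otimes H_x) = \Gamma_c(L, K_x) \otimes H_x = 0$ for all $x$, where
$H_x \in \cV$ is the stalk. The projection formula and Lemma \ref{lem:fubini} give
\[
\Gamma_c(L, K \circ H) = \Gamma_c(M \times L, K \otimes \pi_1^* H) = 0.
\]
So $K \circ H \in \Sh_Y(N)$, again by Lemma \ref{lem:tests}(3).

By Proposition \ref{prop:slices}, the two conditions on slices together are
equivalent to $\ms(K) \subseteq -X \times Y$.
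\end{proof}

\subsection{K\"unneth formula and dualizability}

For $\cD \in \PrV$, consider the canonical functor
\[
\Fun^L(\Sh_X(M), \cV) \otimes \cD \to \Fun^L(\Sh_X(M), \cD).
\]
By Corollary \ref{cor:localization}, $\Sh_X(M)$ is a retract of $\Sh(M)$ in $\PrV$.
So this functor is a retract of the corresponding functor for $\Sh(M)$. The latter
is an equivalence because $\Sh(M)$ is dualizable, and hence so is the former.
Theorem \ref{thm:kernels}, with $N$ a point, identifies $\Fun^L(\Sh_X(M), \cV)$ with
$\Sh_{-X}(M)$. We obtain an equivalence
\begin{equation}\label{eq:pairing}
\begin{split}
\Sh_{-X}(M) \otimes \cD &\xrightarrow{\ \sim\ } \Fun^L(\Sh_X(M), \cD), \\
F \otimes D &\longmapsto \big(H \mapsto p_!(F \otimes H) \otimes D\big).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:kunneth}]
We prove the statement with $-X$ in place of $X$. For $F \in \Sh_{-X}(M)$ and
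$G \in \Sh_Y(N)$, the slices of $F \boxtimes G$ are $F \otimes G_y$ and
$F_x \otimes G$. So $F \boxtimes G$ lies in $\Sh_{-X \times Y}(M \times N)$, by
Corollary \ref{cor:localization} and Proposition \ref{prop:slices}. Pure tensors
generate under colimits, so we have functors
\[
\Sh_{-X}(M) \otimes \Sh_Y(N) \xrightarrow{\ \boxtimes\ }
\Sh_{-X \times Y}(M \times N) \longrightarrow \Fun^L(\Sh_X(M), \Sh_Y(N)).
\]
The second is the equivalence of Theorem \ref{thm:kernels}. By the last assertion
of Proposition \ref{prop:unconstrained}, the composite is \eqref{eq:pairing} for
$\cD = \Sh_Y(N)$. Hence the first is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Since $\epsilon(F \boxtimes H) = p_!(F \otimes H)$, the functor \eqref{eq:pairing} is
the one induced by $\epsilon$. It is an equivalence for every $\cD$, so $\epsilon$
is the counit of a duality \cite[Lemma 4.6.1.6]{HA}. The preceding proof shows that
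this duality induces the equivalence of Theorem \ref{thm:kernels}.

Up to the order of the factors, the unit is then the object of
$\Sh_{-X \times X}(M \times M)$ which corresponds to the identity of $\Sh_X(M)$. If
$K \in \Sh_{-X \times X}(M \times M)$ corresponds to an endofunctor $\phi$, then,
naturally in $K$,
\begin{align*}
\Hom(\iota_{-X \times X}^* 1_\Delta, K)
&= \Hom(1_\Delta, K)
= \Hom(\id_{\Sh(M)}, \iota_{X*}\, \phi\, \iota_X^*) \\
&= \Hom(\iota_X^*, \phi\, \iota_X^*)
= \Hom(\id_{\Sh_X(M)}, \phi).
\end{align*}
The first and third equalities are adjunctions, the second is
Proposition \ref{prop:unconstrained}, and the fourth is
Corollary \ref{cor:localization}. By the Yoneda lemma, the identity corresponds to
$\iota_{-X \times X}^* 1_\Delta$. Exchanging the factors turns this object into
$\iota_{X \times -X}^* 1_\Delta = \eta(1_\cV)$.
\end{proof}

\end{document}
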